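\documentclass[11pt, letterpaper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb, amsthm, enumitem, geometry, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem \ref{main}}
\newtheorem*{corB}{Corollary \ref{converse}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{motivation}{Motivation}
\newtheorem*{summary}{Summary}
\numberwithin{equation}{thm}
\setlist[enumerate,1]{label=\textup{(\textit{\roman*})},itemsep=1pt,topsep=2pt}

\newcommand{\mb}{\mathbf}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\mr}{\mathrm}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Qb}{\overline{\mathbf{Q}}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\DM}{\mathcal{DM}}
\newcommand{\tw}[1]{\langle #1\rangle}
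\newcommand{\ct}{\mathbin{\lrcorner}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator*{\colim}{colim}

\title{\textsc{Formal homotopy types as retracts of\\ smooth projective varieties}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove a converse, up to rescaling, to the formality theorem of Deligne, Griffiths, Morgan and Sullivan. Every connected finite-dimensional graded-commutative $\Q$-algebra becomes a retract of the cohomology ring of a simply connected smooth projective variety once its degrees are multiplied by a suitable odd integer. For Hodge--Tate algebras, and more generally for algebras of Hodge structures generated by an elliptic curve without complex multiplication, the rescaling is a Tate twist and the retraction respects Hodge structures. The proof rests on a rectification of diagrams of free commutative algebras in motives to strict diagrams of smooth varieties.
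\end{abstract}

\tableofcontents

\subsection*{Introduction}

\noindent
B.~Drew (\cite[3.6]{Drew}) attaches to each complex variety $Y$ a commutative differential graded algebra $\tilde{\Gamma}_{\mr{Hdg}}(Y)$ of ind-mixed Hodge structures computing $\HH^*(Y,\Q)$. The Hodge realization over general bases which motivated that construction has since been obtained by S.~Tubach (\cite{Tubach}). With the invariant in place, one can ask which values it takes, that is, what Hodge theory really imposes on the multiplicative structure of the cochains of a variety.

If $Y$ is smooth and projective, the algebra of rational cochains is formal (\cite{DGMS,Sullivan}; see \cite{CH} for a proof by weights). The cohomology ring is further constrained by Poincar\'e duality, the hard Lefschetz theorem and the Hodge--Riemann relations. Of these four properties, formality alone is inherited by retracts. We show that there is no other restriction on rational homotopy types which is inherited by retracts and insensitive to rescaling of the degrees.

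Fix an elliptic curve $E$ over $\Qb$ without complex multiplication and put $H:=\HH^1(E,\Q)$. An \emph{$H$-algebra} is a finite-dimensional graded-commutative algebra $A=\Q\oplus A^1\oplus A^2\oplus\cdots$ in the Tannakian category of Hodge structures generated by $H$, with $A^j$ pure of weight $j$. Every evenly graded algebra is an example, with $A^{2j}$ of type $(j,j)$. The \emph{twist} $A\tw{k}$ is the same ring with $A^j(-kj)$ placed in degree $(2k+1)j$.

\begin{thmA}
For each $H$-algebra $A$, there are an integer $k\geq1$, a simply connected, unirational, smooth projective variety $Y$ over $\Qb$, and morphisms of graded algebras
\[
A\tw{k}\longrightarrow\HH^*(Y,\Q)\longrightarrow A\tw{k}
\]
which respect Hodge structures and whose composite is the identity.
\end{thmA}

\noindent
If $K$ is a formal space, let $K\tw{k}$ denote the formal rational space whose cohomology ring is that of $K$ with degrees multiplied by $2k+1$.

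\begin{corB}
For each connected formal finite complex $K$, there is $k\geq1$ such that $K\tw{k}$ is a homotopy retract of the rationalization of a simply connected smooth projective variety.
\end{corB}

\noindent
The theorem is false without the twist (\ref{twistneeded}). The integer $k$ depends on $A$, and we make no attempt to bound it.

The proof has an algebraic half and a geometric half. We first show that a twist of any $H$-algebra embeds, as a direct summand of modules, in a \emph{free} graded-commutative algebra (\ref{equivariant}). Iterating this encodes $A$ in a cube of free algebras (\ref{cube}). The morphisms of this cube are polynomial and are not induced by morphisms of abelian varieties. We nevertheless rectify it to a strict cube of smooth affine varieties, in such a way that the generators and all their relations extend to compactifications (\ref{rect}). The variety $Y$ is built from the multiple deformation to the normal cone of this cube.

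\subsection*{Relation to other work}

The problem of deciding which homotopy types and Hodge-theoretic data come from projective manifolds is surveyed by C.~Simpson in \cite{Simpson}. For Hodge numbers, realization theorems are due to S.~Schreieder (\cite{Schreieder}). For cohomology rings, C.~Voisin has found restrictions going beyond the classical ones (\cite{Voisin1,Voisin2}). Her device of recording linear algebra in cup products with exceptional classes is an ancestor of \S5. The rescaling $K\mapsto K\tw{k}$ is the one studied by S.~Papadima and A.~Suciu (\cite{PS}).

Embeddings of cohomology rings in exterior algebras appear in the theory of scalable spaces of A.~Berdnikov and F.~Manin (\cite{BM}), who show that they need not exist if degrees are preserved. Embeddings in quadratic complete intersections are the subject of a conjecture of J.~Watanabe, treated in special cases by C.~McDaniel (\cite{McDaniel}).

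Several of our tools are borrowed. Lemma \ref{retractable} is the $3$-acyclicity of retractable groups (\cite[\S3]{ABO}). The counting argument in \ref{dilation} is in the spirit of F.T.~Leighton's theorem on common coverings (\cite{Leighton}). Lemma \ref{RZ} is a variant of results of C.~Dahlhausen (\cite{Dahlhausen}), which build on \cite{KST}. The argument with the diagonal in \ref{quot} is that of G.~Ellingsrud and S.A.~Str{\o}mme (\cite{ES}).

Our retraction respects Hodge structures on cohomology. We do not assert that it lifts to differential graded algebras of mixed Hodge structures; for the obstructions to formality in that category, see \cite{Magalhaes}.

\subsection*{Organization}

In \S1, we convert commuting actions of finite groups into relations among square-free monomials (\ref{gates}). In \S2, we use this to embed graded algebras in exterior algebras (\ref{exterior}). In \S3, we make these embeddings equivariant (\ref{equivariant}) and construct the cube of free algebras (\ref{cube}). In \S4, we rectify the cube (\ref{rect}). In \S5, we construct $Y$ and prove \ref{main} and \ref{converse}.

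\subsection*{Notation and conventions}

\noindent
\textsc{Algebras:}
A \emph{graded algebra} is a finite-dimensional, nonnegatively graded, graded-commutative $\Q$-algebra $A$ with $A^0=\Q$. A ring homomorphism has \emph{slope $s$} if it multiplies degrees by $s$. Exterior algebras $\Lambda V$ are generated in degree $1$. For a finite set $T$, we put $D_T:=\Q[t_j\mid j\in T]/(t_j^2)$, with $t_j$ in degree $2$, and $t^U:=\prod_{j\in U}t_j$. We write $[n]:=\{1,\dots,n\}$.

The Mumford--Tate group of $H$ is $\mr{GL}(H)$, and $\Lambda^2H=\Q(-1)$. An $H$-algebra is therefore a graded algebra with an action of $\mr{GL}(H)$ in which scalars act on $A^j$ by their $j$th powers. A twist of a twist is a twist.

\smallskip\noindent
\textsc{Doubles:}
If $n\geq1$ and $A^j=0$ for $j>n$, the \emph{double} $\hat A$ is the trivial square-zero extension of $A$ by its dual module, with $(A^j)^\vee(-n)$ in degree $2n-j$. It satisfies Poincar\'e duality and has $A$ as a retract. A homomorphism of some slope out of a Poincar\'e duality algebra is injective as soon as it is nonzero in the top degree.

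\smallskip\noindent
\textsc{Schemes:}
Except for the local rings in \ref{RZ}, the schemes we work with are reduced and quasi-projective over $\Qb\subseteq\mb{C}$. The symbol $\HH^*$ denotes rational Betti cohomology with its mixed Hodge structure.

\smallskip\noindent
\textsc{Motives:}
Let $\DM$ be the symmetric monoidal quasi-category of rational Voevodsky motives over $\Qb$, and let $h(X):=p_*\mb{1}$ be the commutative algebra in $\DM$ attached to $p:X\to\Spec\Qb$. We use the following facts.
\begin{enumerate}[label=\textup{(M\arabic*)}]
\item The functor $h$ satisfies the K\"unneth formula and Mayer--Vietoris for closed covers. The Chern character is a natural isomorphism
$\mr{KH}_0(X)_\Q\simeq\bigoplus_q\hom(\mb{1},h(X)(q)[2q])$ (\cite{Cisinski}, \cite[\S14]{CD}).
\item There is a cocontinuous symmetric monoidal Hodge realization on $\DM$, under which $h(X)$ has cohomology ring $\HH^*(X)$ (\cite{Drew,Tubach}).
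\item Let $\mf h$ be the summand of $h(E)$ realizing to $H[-1]$. Then $\Lambda^2(\mf h[1])\simeq\mb{1}(-1)$, $\Lambda^3(\mf h[1])=0$ and $\mf h^\vee\simeq\mf h(1)[2]$ (\cite{Kunnemann}). By \cite[\S3]{Iwanari}, $\Q$-linear cocontinuous symmetric monoidal functors out of the derived quasi-category of representations of $\mr{GL}(H)$ correspond, by evaluation at $H$, to objects whose $\Lambda^2$ is invertible and whose $\Lambda^3$ is zero. Hence there is such a functor $\mu$ to $\DM$ with $\mu(H)=\mf h[1]$, and its composite with the Hodge realization is the natural one.
\end{enumerate}

\section{Relations among monomials}

\setcounter{thm}{-1}
\begin{notation}
Fix $n\geq2$. A \emph{gate system} in a finite group $G$ is a family of subgroups $Q_I$, for $I\subseteq[n]$ with $|I|\geq2$, such that $Q_I$ and $Q_{I'}$ commute elementwise whenever $I\cap I'=\varnothing$. We put $G_a:=\langle Q_I\mid a\notin I\rangle$.
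\end{notation}

\begin{motivation}
A product of monomials in $D_T$ vanishes if their supports overlap, and otherwise remembers only the union of the supports. We show that this mechanism can implement summation over the orbits of any gate system.
\end{motivation}

\begin{summary}
After a lemma on cosets (\ref{retractable}), we construct suitable partitions of a finite set, treating one subgroup $Q_I$ at a time (\ref{frames}). We then pass to monomials (\ref{gates}).
\end{summary}

\begin{lemma}\label{retractable}
Let $(Q_p)_{p\in P}$ be a finite family of subgroups of a finite group $G$. Embed $Q_p$ in $\prod_{S\subseteq P}G$ by giving $q$ the component $q$ at $S$ if $p\in S$, and $1$ otherwise. Let $\tilde Q_p$ be the image, $K_S:=\langle\tilde Q_p\mid p\in S\rangle$ and $K:=K_P$. Then:
\begin{enumerate}
\item the component at $P$ is a homomorphism $K\to G$ mapping $\tilde Q_p$ onto $Q_p$, and commuting subgroups $Q_p$, $Q_{p'}$ have commuting lifts;
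\item $K_S\cap K_{S'}=K_{S\cap S'}$;
\item finitely many cosets $k_iK_{S_i}$ which meet pairwise have a common element.
\end{enumerate}
\end{lemma}

\begin{proof}
Claim $(i)$ is clear. The endomorphism $r_S$ given by $r_S(k)_{S'}:=k_{S\cap S'}$ fixes $\tilde Q_p$ for $p\in S$ and kills it otherwise. It is thus a retraction of $K$ onto $K_S$ carrying $K_{S'}$ onto $K_{S\cap S'}$, which gives $(ii)$.

For three cosets $c_1,c_2,c_3$, translate so that $c_1=K_{S_1}$ and $c_2=K_{S_2}$. Choose $x\in c_1\cap c_3$ and $y\in c_2\cap c_3$. Then $z:=r_{S_1}(y)$ lies in $c_1\cap c_2$, and $x^{-1}z=r_{S_1}(x^{-1}y)\in K_{S_3}$, so $z\in c_3$. In general, replace two cosets by their intersection and use induction.
\end{proof}

\begin{defn}
A \emph{frame} for a gate system in $G$ consists of a homomorphism $\gamma\mapsto\bar\gamma$ from a finite group $\Gamma$ to $G$, a finite $\Gamma$-set $T$ and a partition $T=T_1\amalg\dots\amalg T_n$ such that:
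\begin{enumerate}[label=\textup{(F\arabic*)}]
\item each $T_a$ contains a point fixed by $\Gamma$;
\item the stabilizer $\Gamma_a$ of $T_a$ maps into $G_a$;
\item if $I\subseteq[n]$ and the translates $\gamma_aT_a$, $a\in I$, are pairwise disjoint, then there is $\gamma\in\Gamma$ with $\gamma T_a=\gamma_aT_a$ for all $a\in I$.
\end{enumerate}
Put $T_I:=\bigcup_{a\in I}T_a$. The frame is \emph{adapted to $I$} if the image in $G$ of the stabilizer of $T_I$ contains $Q_I$.
\end{defn}

\begin{prop}\label{frames}
If $\bigcap_{a\in I}G_a$ centralizes $Q_I$ for each $I$, then there is a frame adapted to every $I$ with $|I|\geq2$.
\end{prop}

\begin{proof}
The trivial group acting on $[n]$ is a frame. It therefore suffices, given a frame $(\Gamma,T)$ and a set $I_0$, to construct a frame adapted to $I_0$ and to each $I$ to which $(\Gamma,T)$ is adapted.

Let $L:=\bigcap_{b\in I_0}\Gamma_b$ and $P:=\Gamma/L$. For $p=\gamma L$, put $U_p:=\gamma T_{I_0}$ and $Q_p:=\bar\gamma Q_{I_0}\bar\gamma^{-1}$; the latter is well defined by (F2) and the hypothesis. Let $K$ be as in \ref{retractable}. The formula $({}^\gamma k)_S:=\bar\gamma k_{\gamma^{-1}S}\bar\gamma^{-1}$ defines an action of $\Gamma$ on $K$ carrying $\tilde Q_p$ to $\tilde Q_{\gamma p}$, and $\Gamma':=K\rtimes\Gamma$ maps to $G$. For $U\subseteq T$, put $K(U):=K_{\{p\mid U_p\cap U=\varnothing\}}$. By \ref{retractable}$(ii)$, $K(U)=\bigcap_{j\in U}K(j)$.

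Let $\mc V$ be the set of pairs $(j,c)$ with $j\in T$ and $c\in K/K(j)$. Let $\mc N$ be the set of subsets $\{(j,c),(j',c')\}$ of $\mc V$ with $c\cap c'=\varnothing$. Then $\Gamma'$ acts on $T':=T\amalg\mc V\amalg\mc N$, with $K$ acting trivially on $T$. For $U\subseteq T$ and $k\in K$, let $[U,k]\subseteq T'$ consist of $U$, the pairs $(j,kK(j))$ for $j\in U$, and the elements of $\mc N$ containing one of these pairs. We have
\[
k'\gamma[U,k]=[\gamma U,k'\,{}^\gamma k],\qquad [U\amalg U',k]=[U,k]\amalg[U',k],
\]
and $[U,k]=[U,k']$ if and only if $k^{-1}k'\in K(U)$. Choose $d\in I_0$ and put
\[
T'_a:=[T_a,1]\quad(a\neq d),\qquad T'_d:=T'-[T-T_d,1].
\]
Condition (F1) persists.

For (F2), an element $k\gamma$ stabilizes $T'_a$ if and only if $\gamma\in\Gamma_a$ and $k$ lies in $K(T_a)$ (if $a\ne d$) or in $K(T-T_d)$ (if $a=d$). Each $U_p$ contains the fixed point of $T_b$ for every $b\in I_0$, and $|I_0|\geq2$, so this subgroup of $K$ is trivial when $a\in I_0$. If $a\notin I_0$ and $U_p\cap T_a=\varnothing$, then (F3) for $I_0\cup\{a\}$ shows that $p=\gamma L$ with $\gamma\in\Gamma_a$. Hence $Q_p\subseteq G_a$, and $K(T_a)$ maps into $G_a$.

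For (F3), consider pairwise disjoint translates of the $T'_a$, $a\in I$. Intersecting with $T$ and applying (F3), we find $\gamma\in\Gamma$ and $k_a\in K$ such that these translates are $[\gamma T_a,k_a]$ for $a\neq d$ and $T'-[T-\gamma T_d,k_d]$ for $a=d$. If $d\in I$, disjointness forces $k_aK(j)=k_dK(j)$ for $j\in\gamma T_a$ and $a\neq d$, so $k_d\gamma$ is the required element. If $d\notin I$, the cosets $k_aK(j)$, for $a\in I$ and $j\in\gamma T_a$, meet pairwise, since otherwise two translates would share an element of $\mc N$. By \ref{retractable}$(iii)$ they contain a common element $k$, and $k\gamma$ is as required.

Finally, $T'_I$ is $[T_I,1]$ if $d\notin I$, and the complement of $[T-T_I,1]$ otherwise. It is therefore stabilized by the stabilizer of $T_I$ in $\Gamma$. For the base point $p=L$, the group $\tilde Q_p$ lies in $K(T-T_{I_0})$, so it stabilizes $T'_{I_0}$.
\end{proof}

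\begin{thm}\label{gates}
Let $(Q_I)$ be a gate system in the symmetric group of a nonempty finite set $X$, and let $R_a$ be the space of $G_a$-invariant functions $X\to\Q$. There are $l\geq1$, a set $T$ with $nl$ elements and linear maps $\Phi_a:R_a\to D_T^{2l}$ with the following properties, where $\Phi_I:\bigotimes_{a\in I}R_a\to D_T$ denotes their product.
\begin{enumerate}
\item $\Phi_a(f)\Phi_a(f')=0$ for all $f,f'\in R_a$.
\item If $|I|\geq2$ and the function on $X$ defined by $\rho\in\bigotimes_{a\in I}R_a$ has sum zero on each $Q_I$-orbit, then $\Phi_I(\rho)=0$.
\item $\Phi_{[n]}(\rho)=\sum_{x\in X}\rho(x)\,t^T$.
\end{enumerate}
\end{thm}

\begin{proof}
We may enlarge $Q_{[n]}$ to the full symmetric group. Replace $G$ and $(Q_I)$ by $K$ and $(\tilde Q_I)$ from \ref{retractable}. Then $\bigcap_{a\in I}G_a$ is generated by the $Q_{I'}$ with $I'\cap I=\varnothing$, so \ref{frames} provides a frame adapted to every $I$. In particular, $\Gamma$ acts transitively on $X$. Adding fixed points, we may assume that each $T_a$ has $l$ elements. Fix $x_0\in X$ and put
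\[
\Phi_a(f):=\sum_{\gamma\in\Gamma/\Gamma_a}f(\gamma^{-1}x_0)\,t^{\gamma T_a},
\]
which makes sense by (F2). Claim $(i)$ follows from (F1). By (F3),
\[
\Phi_I(\rho)=\Bigl|\bigcap_{a\in I}\Gamma_a\Bigr|^{-1}\sum_{\gamma\in\Gamma}\rho(\gamma^{-1}x_0)\,t^{\gamma T_I}.
\]
Each coefficient is a multiple of the sum of $\rho$ over an orbit of the stabilizer of $T_I$, and such an orbit is a union of $Q_I$-orbits. This proves $(ii)$. It also proves $(iii)$ up to a positive constant, which we absorb into $\Phi_1$.
\end{proof}

\section{Exterior algebras}

\setcounter{thm}{-1}
\begin{notation}
Let $V$ be a finite-dimensional $\Q$-vector space with a basis, declared orthonormal, and let $\Theta$ consist of the basis vectors and their negatives. Thus
\begin{equation}\label{moments}
\sum_{v\in\Theta}v=0,\qquad\sum_{v\in\Theta}\langle w,v\rangle v=2w.
\end{equation}
Fix $m\geq1$ and $0\neq\phi\in V^{\otimes m}$. For $I\subseteq[m]$, write $I^c:=[m]-I$ and $v_I:=\bigotimes_{a\in I}v_a$, and denote contraction by $\ct$. Let $L_I\subseteq V^{\otimes I}$ be the span of the tensors $\phi\ct v_{I^c}$.
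\end{notation}

\begin{motivation}
To impose the relations in a graded ideal $J$, one may send $y$ to $yu^{\deg y}$, where $Ju=0$. The difficulty is to find $u$ whose high powers survive. We obtain $u$ as a sum of elements annihilated by $J$, which are added one at a time. The process can be repeated because an exterior algebra is free.
\end{motivation}

\begin{summary}
We model $\phi$ by permutations of a finite set (\ref{dilation}) and apply \ref{gates} to obtain the inductive step (\ref{two}, \ref{step}). The embedding theorem is \ref{exterior}.
\end{summary}

\begin{lemma}\label{dilation}
There are nonempty finite sets $\Omega_U$, for $\varnothing\neq U\subseteq[m]$, and, on each set $\Sigma_J:=\Theta^J\times\prod_{\varnothing\neq U\subseteq J}\Omega_U$, a function $r_J:\Sigma_J\to L_{J^c}$ and permutations $q_I$, for $\varnothing\neq I\subseteq J$, such that:
\begin{enumerate}
\item $r_\varnothing=\phi$ and, for $I\subseteq J$, the average of $r_J$ over the factors $\Omega_U$ with $U\not\subseteq I$ is $r_I\ct v_{J-I}$;
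\item $q_I$ preserves $r_J$ and the coordinates $v_a\in\Theta$ for $a\in J-I$, and commutes with the projections $\Sigma_J\to\Sigma_{J'}$ for $I\subseteq J'\subseteq J$;
\item the sum of $v_J$ over any orbit of $q_J$ in $\Sigma_J$ lies in $L_J$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $J$, arranging that $r_J=\sum_{U\subseteq J}\kappa_U\ct v_{J-U}$. Here $\kappa_\varnothing=\phi$ and, for $U\neq\varnothing$, $\kappa_U:\Sigma_U\to L_{U^c}$ has average zero over the factor $\Omega_U$. This implies $(i)$.

Let $J\neq\varnothing$ and let $\Sigma^0$ be the product defining $\Sigma_J$ with $\Omega_J$ omitted. Choose a basis $b_1,\dots,b_s$ of $L_{J^c}$ and write
\[
r^0:=\sum_{U\subsetneq J}\kappa_U\ct v_{J-U}=\sum_i\alpha_ib_i,\qquad\alpha_i:\Sigma^0\to\Q.
\]
Choose positive integers $M$, $N$ such that the $M\alpha_i$ take integer values of absolute value less than $N$. Let $\Omega_J$ have $2sN$ elements. For each $\sigma\in\Sigma^0$, partition $\{\sigma\}\times\Omega_J$ into parts of cardinalities $N\pm M\alpha_i(\sigma)$, and let $r_J$ take the value $\pm(sN/M)b_i$ on the corresponding part. Its average over $\Omega_J$ is $r^0$, so we may put $\kappa_J:=r_J-r^0$.

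Let $q_J$ be a permutation whose orbits are the level sets of $r_J$. By \eqref{moments}, the sum of $v_J$ over a level set is $\pm M\sum_{\sigma}\alpha_i(\sigma)v_J$. The average of $r^0$ over all the $\Omega_U$ is $\phi\ct v_J$. By \eqref{moments} again, the sum is therefore a multiple of the contraction of $\phi$ with any linear form on $V^{\otimes J^c}$ extending $b_i^*$. This proves $(iii)$.

Now let $\varnothing\neq I\subsetneq J$, and let $Z$ be the quotient of $\Sigma^0$ obtained by omitting the factors $\Omega_U$ with $U\cup I=J$. It is the limit of the sets $\Sigma_{J'}\times\Theta^{J-J'}$ for $I\subseteq J'\subsetneq J$, so the permutations $q_I\times\mr{id}$ define a permutation $q$ of $Z$. The average of $r^0$ over the fibers of $\Sigma^0\to Z$ is
\[
\sum_{U\cup I\neq J}\kappa_U\ct v_{J-U}=\sum_{I\subseteq J'\subsetneq J}(-1)^{|J-J'|+1}\,r_{J'}\ct v_{J-J'},
\]
which is $q$-invariant. This average determines the number of points of each level set of $r_J$ over a given point of $Z$. Hence $q$ lifts to a permutation $q_I$ of $\Sigma_J$ preserving $r_J$, which proves $(ii)$.
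\end{proof}

\begin{prop}\label{two}
There are a finite set $T$, linear maps $\xi_1,\dots,\xi_m:V\to D_T^{2l}$ and elements $g,g'\in D_T^{2l}$ such that, writing $\xi_I:V^{\otimes I}\to D_T$ for the product of the $\xi_a$:
\begin{enumerate}
\item $\xi_I(\rho)g=\xi_I(\rho)g'=0$ whenever $\rho$ is orthogonal to $L_I$;
\item $\xi_{[m]}(\rho)gg'=\langle\phi,\rho\rangle t^T$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $F$ be the group of permutations of $\Sigma_{[m]}$ generated by the $q_I$. It acts freely on $X:=\Sigma_{[m]}\times F$ by the diagonal action. Adjoin two indices $\circ$ and $\bullet$ to $[m]$. For $\varnothing\neq I\subseteq[m]$, let $Q_{I\cup\{\circ\}}$ be generated by $q_I$. Let $Q_{I\cup\{\bullet\}}$ consist of the permutations of $X$ which preserve the projection to $\Sigma_{I^c}$ and commute with $F':=\langle q_{I'}\mid I'\subseteq I^c\rangle$. Let the remaining subgroups be trivial. This is a gate system.

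The orbits of $Q_{I\cup\{\bullet\}}$ are the fibers of $X\to\Sigma_{I^c}$. Indeed, this projection is $F'$-equivariant and $F'$ acts freely on $X$. If $x$ and $x'$ lie in one fiber, the bijection $fx\mapsto fx'$ between their $F'$-orbits therefore extends to an element of $Q_{I\cup\{\bullet\}}$.

Apply \ref{gates} and put $\xi_a(w):=\Phi_a(\langle w,v_a\rangle)$, $g:=\Phi_\circ(1)$ and $g':=\Phi_\bullet(r_{[m]})$. These functions have the required invariance by \ref{dilation}$(ii)$. An orbit of $q_I$ in $X$ maps onto an orbit in $\Sigma_I$ with fibers of equal size, so \ref{dilation}$(iii)$ and \ref{gates}$(ii)$ give $\xi_I(\rho)g=0$ for $\rho\perp L_I$. By \ref{dilation}$(i)$ and \eqref{moments}, the sum of $r_{[m]}\langle\rho,v_I\rangle$ over the fiber above $\tau\in\Sigma_{I^c}$ is a fixed positive multiple of $\langle r_{I^c}(\tau),\rho\rangle$. As $r_{I^c}(\tau)\in L_I$, this gives $\xi_I(\rho)g'=0$. For $I=[m]$ it gives $(ii)$, after rescaling $g'$.
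\end{proof}

For a linear form $\psi$ on $\Lambda V$ supported in one degree, let $\Ann\psi$ denote the graded ideal of those $y$ for which $\psi(y\cdot\Lambda V)=0$.

\begin{prop}\label{step}
Let $\psi\neq0$ be a linear form on $\Lambda V$ supported in degree $m\geq1$. There are a homomorphism $\xi:\Lambda V\to\Lambda V'$ of odd slope, a homogeneous element $g\in\Lambda V'$ of even degree and a linear form $\psi'$ on $\Lambda V'$ supported in one positive degree, such that
\[
\xi(\Ann\psi)g=0,\qquad\xi(\Ann\psi)\subseteq\Ann\psi',\qquad\psi'(\xi(y)g)=\psi(y).
\]
\end{prop}

\begin{proof}
Apply \ref{two} to the alternating tensor $\phi$ given by $\langle\phi,v_{[m]}\rangle=\psi(v_1\wedge\dots\wedge v_m)$. Let $V'$ have a basis consisting of $\epsilon_1,\dots,\epsilon_m$ and two vectors for each $j\in T$, and identify $t_j$ with the product of these two vectors. The elements $\xi(w):=\sum_a\xi_a(w)\epsilon_a$ have odd degree, so $\xi$ extends to $\Lambda V$. For $y\in\Lambda^jV$ with antisymmetrization $\tilde y\in V^{\otimes j}$,
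\[
\xi(y)=\sum_{|I|=j}\xi_I(\tilde y)\,\epsilon_I,
\]
where $I$ is taken in increasing order and $\epsilon_I:=\prod_{a\in I}\epsilon_a$. If $y\in\Ann\psi$, then $\tilde y$ is orthogonal to each $L_I$, so $\xi(y)g=\xi(y)g'=0$. Define $\psi'(z)$ to be $1/m!$ times the coefficient of $t^T\epsilon_{[m]}$ in $zg'$. The three assertions follow from \ref{two}.
\end{proof}

\begin{lemma}\label{degreeone}
Each graded algebra embeds, with slope $1$, in one generated in degree $1$.
\end{lemma}

\begin{proof}
Let $x\in A^d$ with $d\geq2$, and choose $N$ with $x^N=0$. Adjoin exterior generators $w_{ij}$ and put $\omega:=\sum_{i=1}^Nw_{i1}\cdots w_{id}$. It suffices to show that $A$ injects into the quotient by $x-\omega$, since we may then repeat the construction for each element of a homogeneous basis of $A^{\geq2}$.

Suppose $(x-\omega)z=a\in A$, and let $z_j$ be the part of $z$ of degree $jd$ in the $w_{ij}$. Then $a=xz_0$ and $xz_j=\omega z_{j-1}$ for $j\geq1$. If $d$ is even, then $\omega^Nz_0=x^Nz_N=0$, so $z_0=0$. If $d$ is odd, then $\omega z_0=xz_1$ gives $z_0\in xA$, and $x^2=0$. In either case $a=0$.
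\end{proof}

\begin{thm}\label{exterior}
Let $A$ be a graded algebra.
\begin{enumerate}
\item $A$ embeds with odd slope in an exterior algebra.
\item If $A$ is evenly graded, then it embeds with some slope in some $D_T$.
\end{enumerate}
\end{thm}

\begin{proof}
$(i)$ By \ref{degreeone}, the double $\hat A$ lies in a graded quotient $\Lambda V/J$. Choose a linear form $\psi$ on this quotient, supported in the top degree $m$ of $\hat A$ and nonzero on $\hat A^m$. Then $J\subseteq\Ann\psi$. Applying \ref{step} $m$ times in succession, we obtain $\xi:\Lambda V\to\Lambda V'$ of odd slope, even homogeneous elements $g_1,\dots,g_m$ and a form $\psi'$ with
\[
\xi(J)g_i=0,\qquad\psi'(\xi(y)g_1\cdots g_m)=\psi(y).
\]
Let $\eta_i$ be a product of a positive even number of new exterior generators, different for each $i$, chosen so that the $g_i\eta_i$ have the same degree. Put $u:=\sum_ig_i\eta_i$. Then $y\mapsto\xi(y)u^{\deg y}$ is a homomorphism of odd slope killing $J$. Since $u^m=m!\prod_ig_i\eta_i$, it is nonzero on $\hat A^m$, hence injective on $\hat A$.

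$(ii)$ By $(i)$, it suffices to treat the even part of $\Lambda(\Q^{2n})$, with $n\geq2$. Let $X$ be the set of even permutations of $[2n]$. Let $Q_I$ be the group of even permutations of $\bigcup_{a\in I}\{2a-1,2a\}$, acting by precomposition. For $x\in\Lambda^2(\Q^{2n})$, viewed as an alternating matrix, put $f_{a,x}(\sigma):=x_{\sigma(2a-1),\sigma(2a)}$. The sum of $\prod_{a\in I}f_{a,x_a}$ over a $Q_I$-orbit is $\pm2^{|I|-1}$ times a coordinate of $\bigwedge_{a\in I}x_a$. By \ref{gates}, the homomorphism $\Sym(\Lambda^2(\Q^{2n}))\to D_T$ given by $x\mapsto\sum_a\Phi_a(f_{a,x})$ therefore factors through the even part of $\Lambda(\Q^{2n})$ and is nonzero in its top degree. It is thus injective on that Poincar\'e duality algebra.
\end{proof}

\section{Hodge coefficients}

\setcounter{thm}{-1}
\begin{notation}
Throughout this section, $\mf S$ is a finite group. For an evenly graded algebra $R$, we write $R_j:=R^{2j}$.
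\end{notation}

\begin{motivation}
The generators of an exterior algebra cannot be Hodge--Tate classes on a smooth projective variety. To give them a motivic meaning, we arrange that they span copies of $H$. We also need the embeddings to commute with finite groups of symmetries.
\end{motivation}

\begin{summary}
A descent argument (\ref{fields}, \ref{untwist}) reduces the equivariant embedding theorem (\ref{equivariant}) to \ref{exterior}. Repeated application of that theorem produces the cube of free algebras (\ref{cube}).
\end{summary}

\begin{lemma}\label{fields}
Let $L/K$ be a finite extension of fields of characteristic zero and let $n\geq1$. There are an evenly graded $\Q$-algebra $F$ and $K$-linear maps $\theta_j:L\to K\otimes F_{nj}$, for $j\geq1$, which satisfy $\theta_i(\lambda)\theta_j(\lambda')=\theta_{i+j}(\lambda\lambda')$ and are injective for $j\leq n$.
\end{lemma}

\begin{proof}
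Identify $L$ with $K\otimes W$ for a $\Q$-vector space $W$. Consider the commutative algebra $\Q\oplus(W\oplus W^\vee)\oplus\Q z$ in which $W^2=(W^\vee)^2=0$ and $pp^*=\langle p,p^*\rangle z$. Let $F$ be the tensor product of copies of it indexed by the pairs $0\leq a<b\leq n$. The primitive idempotents $p_s$ of $\overline K\otimes_KL$, indexed by the embeddings $s:L\to\overline K$, form a basis of $\overline K\otimes W$. Let $(p_s^*)$ be the dual basis and put
\[
u_s:=\sum_{a=1}^n\ \prod_{b<a}p_s^{(ba)}\prod_{b>a}p_s^{*(ab)}\in\overline K\otimes F_n.
\]
Then $u_su_{s'}=0$ for $s\neq s'$, and the elements $u_s^n=n!\prod_ap_s^{(0a)}\prod_{1\leq a<b}z^{(ab)}$ are linearly independent. Hence so are the $u_s^j$ for each $1\leq j\leq n$. The element $\theta_j(\lambda):=\sum_ss(\lambda)u_s^j$ is Galois invariant, and these maps have the required properties.
\end{proof}

\begin{prop}\label{untwist}
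Let $G:=\mr{PGL}(H)\times\mf S$. Let $V$ be a faithful representation of $G$ of dimension $d$ with a nonzero fixed vector, and put $P:=\Sym(V^{\oplus d})$. For each evenly graded algebra $R$ with an action of $G$, there are $e\geq0$, an evenly graded algebra $R'$ with trivial action, and an equivariant embedding of algebras mapping $R_j$ into $P_{ej}\otimes R'_j$, where $P_i:=\Sym^i(V^{\oplus d})$.
\end{prop}

\begin{proof}
The group $G$ is a closed subgroup of $\mr{PGL}(V)$, and $P$ is the coordinate ring of $\operatorname{End}(V)$ with the action by right translation. Let $K$ be the function field of $\mr{PGL}(V)/G$ and let $\mc O$ be the coordinate ring of the generic fiber of the torsor $\mr{PGL}(V)\to\mr{PGL}(V)/G$. Elements of $\mc O$ are fractions of degree zero of $P$.

By descent, $\tilde R:=(\mc O\otimes R)^G$ satisfies $\mc O\otimes_K\tilde R=\mc O\otimes R$. The quotient of $\mc O$ by a maximal ideal is a finite extension $L$ of $K$, and $\tilde R\subseteq L\otimes_K\tilde R=L\otimes R$. Apply \ref{fields}, with $R_j=0$ for $j>n$, to embed $\tilde R$ in $K\otimes R'$, where $R'_j:=F_{nj}\otimes R_j$. We obtain an equivariant embedding
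\[
\iota:R\subseteq\mc O\otimes_K\tilde R\subseteq\mc O\otimes R'.
\]
Its coefficients span a finite-dimensional $G$-stable subspace of $\mc O$. Their least common denominator spans a $G$-stable line in $P$. As the characters of $G$ have finite order, some power $f\in P_e$ of it is invariant. The map $x\mapsto f^j\iota(x)$, for $x\in R_j$, is the required embedding.
\end{proof}

\begin{thm}\label{equivariant}
Let $A$ be an $H$-algebra with an action of $\mf S$. There are $k\geq0$, a finite $\mf S$-set $S$ and an $\mf S$-equivariant embedding of $H$-algebras $A\tw{k}\to\Lambda(H^S)$. It has an $A\tw{k}$-linear retraction which is $\mr{GL}(H)\times\mf S$-equivariant.
\end{thm}

\begin{proof}
We first construct the embedding. Suppose $A^j=0$ for $j>n$. Scalars act trivially on the evenly graded algebra $R$ given by $R_j:=A^j\otimes\Lambda^j((H^n)^\vee)$. Let $\delta\in(H^n)^\vee\otimes H^n$ be the canonical element. Then $x\mapsto x\delta^j$ is an equivariant embedding of algebras mapping $A^j$ into $R_j\otimes\Lambda^j(H^n)$.

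Apply \ref{untwist} with $V:=\Lambda^2(H^{S_0})(1)$, where $S_0:=\mf S\amalg\{*\}$, and then apply \ref{exterior}$(ii)$ to $R'$. This embeds $A$ equivariantly, mapping $A^j$ into
\[
P_{ej}\otimes D_T^{2lj}\otimes\Lambda^j(H^n)
\]
for some $l$. Sending $t_i$ to a generator of $\Lambda^2$ of the $i$th copy of $H$ embeds $D_T^{2lj}(-lj)$ in $\Lambda^{2lj}(H^T)$. For the first factor, take $N\geq en$ and send a vector of the $c$th copy of $V$ to the sum of its copies indexed by $(c,1),\dots,(c,N)$. This defines multiplicative maps $P_i(-i)\to\Lambda^{2i}(H^{S_0\times[d]\times[N]})$. They are injective for $i\leq N$, since one of their components is the symmetrization map. The embedding follows, with $k=e+l$.

For the retraction, apply this to the double $\hat A$. By semisimplicity, there is an equivariant projection $\psi$ of $\Lambda(H^S)$ onto the top degree of $\hat A\tw{k}$. Define $\pi(z)\in\hat A\tw{k}$ by requiring that the top component of $\pi(z)y$ be $\psi(zy)$ for all $y\in\hat A\tw{k}$. Then $\pi$ is an equivariant $\hat A\tw{k}$-linear retraction. Compose it with $\hat A\tw{k}\to A\tw{k}$.
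\end{proof}

\begin{defn}\label{polar}
\leavevmode
\begin{enumerate}
\item A \emph{symmetric cube} is a functor on the category whose objects are the subsets of $[n]$ and whose morphisms $I\to J$ are the $\sigma\in\mf S_n$ with $\sigma I\subseteq J$. Cubes of algebras are covariant, and cubes of schemes contravariant. We write $\mf S_I$ for the stabilizer of $I$ in $\mf S_n$.
\item A symmetric cube $B$ of $H$-algebras is \emph{free} if each $B_I$ has the form $\Lambda(H^{S_I})\tw{k_I}$ for a finite $\mf S_I$-set $S_I$, with $S_\varnothing=\varnothing$ and $k_{[n]}=0$. No condition is placed on the maps $B_I\to B_J$ for $I\subsetneq J$.
\item Let $A$ be an $H$-algebra with $A^j=0$ for $j>n$, where $n\geq1$. Let $\tau_1,\dots,\tau_n$ be commuting variables of degree $0$ and square zero, and put $\tau_I:=\prod_{a\in I}\tau_a$. Define
\[
C:=\bigoplus_{I\subseteq[n]}C_I,\qquad C_I:=A^{|I|}\tau_I,\qquad C_{\leq I}:=\bigoplus_{J\subseteq I}C_J.
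\]
The $H$-algebras $C_{\leq I}$ form a symmetric cube. The map $x\mapsto x(\sum_a\tau_a)^{\deg x}$ is an isomorphism $A\simeq C^{\mf S_n}$.
\end{enumerate}
\end{defn}

\begin{prop}\label{cube}
There are $k\geq0$, a free symmetric cube $B$, a morphism of symmetric cubes $C_{\leq I}\tw{k}\to B_I$, and a $\mr{GL}(H)\times\mf S_n$-equivariant linear map $r:B_{[n]}\to C\tw{k}$ such that:
\begin{enumerate}
\item $r$ restricts to the identity on $C\tw{k}$;
\item $r$ maps the image of $B_I$ into $C_{\leq I}\tw{k}$;
\item $r(bb')=r(b)r(b')$ if $b$ and $b'$ come from $B_I$ and $B_{I'}$ with $I\cap I'=\varnothing$.
\end{enumerate}
\end{prop}

\begin{proof}
We construct $B_I$ by induction on $|I|$, starting with $B_\varnothing:=\Q$. At each step we twist all the algebras constructed so far, including $C$, and we omit these twists from the notation.

Let $\mc D$ be a nonempty family of subsets of $I$, closed under passage to subsets, on which $B$ has been defined. Let $B(\mc D,I)$ be the colimit, in graded $C_{\leq I}$-algebras, of the $B_J\otimes_{C_{\leq J}}C_{\leq I}$ for $J\in\mc D$. Let $L_I$ be this algebra when $\mc D$ consists of the proper subsets of $I$. Apply \ref{equivariant} to $L_{[j]}$ with its action of $\mf S_{[j]}$, and transport the result to the other subsets of cardinality $j$. This gives embeddings $L_I\to B_I$ with equivariant $L_I$-linear retractions $\pi_I$.

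If $J\neq\varnothing$ is maximal in $\mc D$, then
\[
B(\mc D,I)=B(\mc D-\{J\},I)\otimes_{L_J}B_J,
\]
so $\pi_J$ induces a retraction onto $B(\mc D-\{J\},I)$ which is linear over that algebra. The retractions attached to two distinct maximal elements commute. Removing the nonempty members of $\mc D$ one at a time therefore gives a map $r_{\mc D,I}:B(\mc D,I)\to C_{\leq I}$ which is independent of the order. It is compatible with enlarging $\mc D$ or $I$, and with $\mf S_n$.

Let $r$ be this map for the family of all subsets of $[n]$. Then $(i)$ and $(ii)$ are clear. For $(iii)$, let $\mc D$ consist of the subsets of $I$ and those of $I'$. Removing the nonempty subsets of $I'$ first gives $r(bb')=r(b\,r(b'))$, and this equals $r(b)r(b')$ by $C$-linearity.
\end{proof}

\section{Rectification}

\setcounter{thm}{-1}
\begin{notation}
Throughout this section, $\mc U$ is a nonempty family of subsets of $[n]$ closed under passage to supersets. The symbols $\mr K$ and $\mr{KH}$ denote nonconnective and homotopy $\mr K$-theory.
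\end{notation}

\begin{motivation}
A free algebra is the cohomology of a product of Eilenberg--Mac\,Lane spaces, so a free cube gives a homotopy coherent diagram of such spaces. We need a strict diagram of smooth varieties, and we need the classes to survive on compactifications. Working from $[n]$ down to $\varnothing$, the problem at each stage is to extend a motivic class from a union of smooth varieties to a smooth projective ambient variety. We solve it by representing the class by a vector bundle.
\end{motivation}

\begin{summary}
We describe the unions that occur (\ref{clean}) and their compactifications (\ref{compact}). Lemma \ref{RZ} shows that the boundary does not obstruct the existence of vector bundles. Together with \ref{quot}, this gives the extension result \ref{extend}, from which we deduce \ref{rect}.
\end{summary}

\begin{defn}
A contravariant diagram $(U_J)_{J\in\mc U}$ of smooth connected affine varieties is \emph{clean} if each map $\mc O(U_J)\to\lim_{J'\supsetneq J}\mc O(U_{J'})$ is surjective. Its \emph{union} is $|U|:=\Spec\lim_J\mc O(U_J)$.
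\end{defn}

\begin{lemma}\label{clean}
Let $(U_J)_{J\in\mc U}$ be clean.
\begin{enumerate}
\item The scheme $|U|$ is reduced, connected and of finite type. It is the union of the closed subschemes $U_J$, and $U_J\cap U_{J'}=U_{J\cup J'}$.
\item Let $x\in|U|$ be a closed point and let $J_0$ be the largest $J$ with $x\in U_J$. There are finite families $y_J$ of functions on $|U|$, for $J\in\mc U$ with $J\subseteq J_0$, such that $y_{J'}$ vanishes on $U_J$ unless $J\subseteq J'$, and the $y_{J'}$ with $J\subseteq J'$ together form local coordinates on $U_J$ at $x$.
\item The map $\mr K_0(|U|\times E)\to\mr{KH}_0(|U|\times E)$ is bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ Let $\mf a_J$ be the kernel of $\mc O(U_J)\to\lim_{J'\supsetneq J}\mc O(U_{J'})$. By descending induction, each element of $\mf a_J$ extends to a function on $|U|$ vanishing on every $U_{J'}$ with $J'\not\subseteq J$. Choosing these extensions linearly, we get $\mc O(|U|)=\bigoplus_J\mf a_J$. The map to $\mc O(U_{J'})$ is surjective, with kernel $\bigoplus_{J\not\supseteq J'}\mf a_J$. This gives the formula for intersections. The ring $\prod_J\mc O(U_J)$ is finite over its subring $\mc O(|U|)$, so the latter is of finite type by the Artin--Tate lemma. Connectedness holds because each $U_J$ contains $U_{[n]}$.

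$(ii)$ We choose $y_J$ in $\mf a_J$ by descending induction. This is possible for $J_0$, since $\mf a_{J_0}$ is the unit ideal near $x$. For smaller $J$, exactness of completion identifies $\hat{\mc O}_{U_J,x}/\mf a_J$ with the limit of the power series rings $\hat{\mc O}_{U_{J'},x}$, $J\subsetneq J'\subseteq J_0$. This limit is the quotient of the power series ring on the $y_{J'}$, $J'\supsetneq J$, by monomials of degree at least $2$. These functions can therefore be completed to a coordinate system by elements of $\mf a_J$.

$(iii)$ On smooth varieties, the cdh and Zariski cohomologies of $\Omega^p$ agree (\cite[2.5]{CHW}). Mayer--Vietoris for closed covers thus gives $\mr R\Gamma_{\mr{cdh}}(|U|,\Omega^p)=\mr R\!\lim_J\Omega^p(U_J)$, a finite complex of finitely generated modules. By $(ii)$, the completion at $x$ of the diagram $J\mapsto\Omega^p(U_J)$ is a product indexed by the monomial forms. Each factor is $\Qb$ on the subsets of some $J_1$ and zero elsewhere. Such a diagram is zero or right Kan extended from the single object $J_1$, so it has no higher limits. Hence $\HH^i_{\mr{cdh}}(|U|,\Omega^p)=0$ for $i>0$, and $\Omega^p(|U|)\to\HH^0_{\mr{cdh}}(|U|,\Omega^p)$ is surjective.

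By \cite[0.1, 0.4]{CHWW}, a reduced $\Q$-algebra with these two properties for all $p$ is $\mr K_i$-regular for $i\leq1$, so that $\mr K_i=\mr{KH}_i$ for $i\leq1$. The same applies to $|U|\times E'$ for each nonempty affine open $E'\subseteq E$, because $(U_J\times E')$ is clean. Cover $E$ by two such opens and apply Mayer--Vietoris and the five lemma.
\end{proof}

\begin{defn}
A \emph{compactification} of an affine scheme $U$ is a reduced projective scheme containing $U$ as a dense open subscheme. Put
\[
\bar h(U):=\colim_Xh(X),\qquad\bar{\HH}^*(U):=\colim_X\HH^*(X),
\]
where $X$ runs over the cofiltered family of compactifications. These are the left Kan extensions of $h$ and $\HH^*$ from projective schemes, so they are functorial in $U$.

Let $X_0$ be the projective closure of a closed embedding of $U$ in affine space. We call a compactification \emph{admissible} if it is a blow-up of $X_0$ along a closed subscheme disjoint from $U$. Admissible compactifications are cofinal (\cite[081T]{Stacks}). Each carries a very ample line bundle which is trivial on $U$, formed from the hyperplane at infinity and the exceptional divisor.
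\end{defn}

\begin{lemma}\label{compact}
\leavevmode
\begin{enumerate}
\item Let $U_1,\dots,U_s$ be closed in an affine scheme $U$. As $X$ runs over the compactifications of $U$, the pro-scheme $(\overline{U_1}\cap\dots\cap\overline{U_s})_{\mr{red}}$ is isomorphic to the system of all compactifications of $(U_1\cap\dots\cap U_s)_{\mr{red}}$.
\item If $(U_J)_{J\in\mc U}$ is clean, then $\bar h(|U|)\simeq\lim_J\bar h(U_J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s=1$, each compactification of $U_1$ is dominated by a blow-up of $\overline{U_1}$ with center disjoint from $U_1$ (\cite[081T]{Stacks}). This is the strict transform of $\overline{U_1}$ in the blow-up of $X$ with the same center. For $s=2$, blow up the schematic closure of $(\overline{U_1}\cap\overline{U_2})-\overline{U_1\cap U_2}$, using the scheme-theoretic intersection. This center is disjoint from $U$, and the strict transforms of $\overline{U_1}$ and $\overline{U_2}$ meet only above $\overline{U_1\cap U_2}$. Claim $(i)$ follows by induction. With (M1), it shows that $\bar h$ satisfies Mayer--Vietoris for closed covers. Claim $(ii)$ follows by removing minimal elements of $\mc U$ one at a time.
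\end{proof}

\begin{lemma}\label{RZ}
Let $\mc F(X)$ be the fiber of $\mr K(X\times E)\to\mr{KH}(X\times E)$. For each affine scheme $U$, the map $\colim_X\mc F(X)\to\mc F(U)$ is an equivalence, where $X$ runs over the admissible compactifications.
\end{lemma}

\begin{proof}
The limit $\mf X$ of the admissible compactifications is a spectral space of Krull dimension at most $\dim U$. By Zariski descent, the fiber of our map is the spectrum of global sections of a sheaf on $\mf X$. Its stalks are the fibers of $\mc F(\mc O)\to\mc F(\mc O[1/\pi])$, where $\mc O$ is a local ring of $\mf X$ and $\pi$ is a local equation of the hyperplane at infinity. Sheaves on a spectral space of finite Krull dimension are hypercomplete (\cite[3.12]{CM}), so it suffices to show that these stalks vanish.

The element $\pi$ is a nonzerodivisor, and we may assume that it is not a unit. Each finitely generated ideal of $\mc O$ containing a power of $\pi$ is principal, since it becomes invertible on an admissible blow-up. As $\mc O$ is local, each element outside $\mf p:=\bigcap_m\pi^m\mc O$ therefore divides a power of $\pi$, and of two such elements one divides the other. Moreover, $\pi$ is a nonzerodivisor in $\mc O':=\mc O/\mf p$. It follows that $\mc O'$ is a valuation ring, with $\mc O/\pi^m=\mc O'/\pi^m$ for all $m$.

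A ring map under which $\pi$ remains a nonzerodivisor and which is bijective modulo each $\pi^m$ induces an equivalence on $\mr K$-theory with support in $\pi=0$ (Karoubi; see \cite[V.7.5]{Weibel}). Apply this after tensoring with the coordinate rings of affine opens of $E\times\mb A^i$. We find that the stalk is the fiber of $\mc F(\mc O')\to\mc F(\mc O'[1/\pi])$. A valuation ring containing $\Qb$ is a filtered colimit of smooth $\Qb$-algebras (\cite{Zariski}), so both terms vanish.
\end{proof}

\begin{lemma}\label{quot}
Let $X$ be a connected projective scheme, $L$ an ample line bundle on $X$ and $\mc V\neq0$ a vector bundle on $X\times E$. There are a smooth connected projective variety $Q$, a vector bundle $\mc W$ on $Q\times E$ and a morphism $X\to Q$ along which $\mc W$ pulls back to $\mc V\otimes L^{-m}$ for some $m$. Moreover, the K\"unneth components of $\ch\mc W$ generate $\HH^*(Q)$.
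\end{lemma}

\begin{proof}
Let $r$ be the rank of $\mc V$, let $\mc O_E(1)$ be ample, and choose $\dim X+1$ points $p_i\in E$. For large $m$, the bundle $\mc Hom(\mc V,(L^m\boxtimes\mc O_E(m))^{\oplus r})$ is globally generated, and its sections over $\coprod_iX\times\{p_i\}$ extend to $X\times E$. Choose sections over the $X\times\{p_i\}$ successively, each invertible at some point of every irreducible component of the locus in $X$ where all its predecessors are singular. The dimension of this locus drops at each step, so it ends up empty. An extension of these sections is injective on each $\{x\}\times E$. Its cokernel is thus finite and flat over $X$, of some length $\ell$.

We obtain a morphism from $X$ to the scheme $Q$ of length $\ell$ quotients of $\mc O_E(m)^{\oplus r}$, which is smooth, connected and projective of dimension $r\ell$. Let $\mc W$ and $\mc T$ be the universal subsheaf and quotient. On $Q\times Q$, the direct image of $\mc Hom(\mc W_1,\mc T_2)$ is a bundle of rank $r\ell$ with a section whose zero scheme is the diagonal. By Grothendieck--Riemann--Roch, the class of the diagonal is therefore $\sum_ia_i\otimes b_i$, with $a_i$ and $b_i$ in the subalgebra generated by the K\"unneth components of $\ch\mc W$. The $b_i$ then span $\HH^*(Q)$.
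\end{proof}

\begin{prop}\label{extend}
Let $(U_J)_{J\in\mc U}$ be clean, let $N$ be a finite direct sum of copies of $\mf h(-k)[-2k]$, and let $\alpha:N\to\bar h(|U|)$ be a morphism. There is a morphism from $|U|$ to a smooth connected projective variety $Z$ such that $\alpha$ factors through $h(Z)$, and such that the image of $\HH^*(Z)\to\HH^*(U_{[n]})$ lies in the subalgebra generated by the image of the realization of $\alpha$.
\end{prop}

\begin{proof}
Taking products, we may assume that $N=\mf h(-k)[-2k]$. Since $N$ is compact, $\alpha$ factors through $h(X)$ for an admissible compactification $X$ of $|U|$. By (M1) and (M3), $\hom(N,h(X))$ is a direct summand of $\mr{KH}_0(X\times E)_\Q$, naturally in $X$. Choose $\beta\in\mr{KH}_0(X\times E)$ and an integer $c>0$ with $\ch\beta=c\alpha$.

The obstruction to lifting $\beta$ to $\mr K_0$ lies in $\pi_{-1}\mc F(X)$. It vanishes on $|U|$ by \ref{clean}$(iii)$. By \ref{RZ}, after replacing $X$ we may assume that $\beta\in\mr K_0(X\times E)$. Let $L$ be very ample on $X$ and trivial on $|U|$. Every vector bundle on $X\times E$ is a quotient of a sum of bundles $L^a\boxtimes\mc O_E(a)$. We may therefore write $\beta=[\mc V]-[\mc V']$, where $\mc V\neq0$ is a vector bundle and $\mc V'$ is such a sum.

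Let $Z:=\mb P^s\times Q$, where $X\to\mb P^s$ is given by $L$ and $X\to Q$ by \ref{quot}. Then $\beta$ is pulled back from $\mr K_0(Z\times E)$, so $\alpha$ factors through $h(Z)$. On $U_{[n]}$ the hyperplane class vanishes. On $U_{[n]}\times E$, the class $\ch\mc W$ is the sum of $c\alpha$ and a class pulled back from $E$. The last assertion follows from \ref{quot}.
\end{proof}

\begin{thm}\label{rect}
Let $B$ be a free symmetric cube of $H$-algebras. There are a clean symmetric cube $U$, with $U_\varnothing$ an affine space, and a morphism of symmetric cubes $s_I:B_I\to\bar{\HH}^*(U_I)$ of algebras in ind-mixed Hodge structures, such that:
\begin{enumerate}
\item the composite $B_{[n]}\to\bar{\HH}^*(U_{[n]})\to\HH^*(U_{[n]})$ is bijective;
\item under this bijection, $\HH^*(U_I)$ and $B_I$ have the same image in $B_{[n]}$.
\end{enumerate}
\end{thm}

\begin{proof}
Regard $B$ as a diagram of differential graded algebras with zero differential. By (M3), $\mu(B)$ is a symmetric cube of commutative algebras in $\DM$. The algebra $\mu(B_I)$ is free on the $\mf S_I$-equivariant object $N_I:=\mf h(-k_I)[-2k_I]^{\oplus S_I}$. We construct $U_I$, together with a morphism of diagrams $\mu(B_I)\to\bar h(U_I)$, by descending induction on $|I|$. The Hodge realization then gives $s$. We use the fact that, $\DM$ being $\Q$-linear, homotopy classes of equivariant morphisms between objects with an action of a finite group are the invariant homotopy classes of morphisms.

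Recall that each quasi-projective scheme $Z$ admits a torsor $\tilde Z\to Z$ under a vector bundle with $\tilde Z$ affine (Jouanolou's trick). For $I=[n]$, take $U_{[n]}:=\tilde E^{S_{[n]}}$ and the morphism induced by $N_{[n]}\to h(E^{S_{[n]}})$. This gives $(i)$.

Suppose the construction has been made for all sets of cardinality greater than $j$, and let $I:=[j]$. Let $W$ be the union of the clean diagram $(U_J)_{J\supsetneq I}$. The group $\mf S_I$ acts on it. By \ref{compact}$(ii)$, the data already constructed give an equivariant morphism
\[
\alpha:N_I\to\mu(B_I)\to\lim_{J\supsetneq I}\bar h(U_J)=\bar h(W).
\]
To extend the cube and the morphism of diagrams to all sets of cardinality $j$, it suffices to give an $\mf S_I$-equivariant closed embedding of $W$ in a smooth connected affine variety $U_I$, and an equivariant lift of $\alpha$ to $\bar h(U_I)$. Here we use the freeness of $\mu(B_I)$.

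Let $W\to Z$ be given by \ref{extend}. Since $W$ is affine, it lifts to $f:W\to\tilde Z$. Choose an equivariant closed embedding of $W$ in a linear representation $\mb V$ of $\mf S_I$, and put
\[
U_I:=\mb V\times\prod_{\sigma\in\mf S_I}\tilde Z,
\]
with $W$ mapping to the factor indexed by $\sigma$ through $f\sigma^{-1}$. Then $\alpha$ lifts to $\bar h(U_I)$, and averaging gives an equivariant lift. The image of $B_I$ in $\HH^*(U_{[n]})$ is $\mf S_I$-stable and contains that of $\HH^*(Z)$ by \ref{extend}. Claim $(ii)$ follows from the K\"unneth formula. For $I=\varnothing$ we have $N_I=0$, and we take $U_\varnothing:=\mb V$.
\end{proof}

\section{Retracts}

\setcounter{thm}{-1}
\begin{notation}
Throughout this section, we fix an $H$-algebra $A$. We take $n$ and $C$ as in \ref{polar}, then $k$, $B$ and $r$ as in \ref{cube}, and finally $U$ and $s$ as in \ref{rect}.
\end{notation}

\begin{motivation}
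The map $r$ is multiplicative only on pairs of classes attached to disjoint subsets of $[n]$. This suffices once the classes attached to $I$ are placed on the intersection of $|I|$ divisors, because all other products involve a self-intersection and can be discarded.
\end{motivation}

\begin{summary}
We attach a ring to a cube of schemes and exhibit a twist of $C$ as a retract of it (\ref{split}). This ring is the equivariant cohomology of a smooth variety (\ref{rees}). Compactifying and dividing by $\mf S_n$ proves \ref{main}.
\end{summary}

\begin{defn}\label{face}
For a cube of schemes $X$, put
\[
\mc S(X):=\bigoplus_{\nu\in\mb N^n}\HH^*(X_{\operatorname{supp}\nu})\,e^\nu,
\]
where $e_1,\dots,e_n$ have degree $2$ and type $(1,1)$. The product is given by restriction and cup product. We write $e_I:=\prod_{a\in I}e_a$.

Let $M$ be a smooth variety with effective divisors $\Delta_1,\dots,\Delta_n$, and put $\Delta_I:=\bigcap_{a\in I}\Delta_a$. Suppose given compatible morphisms $\Delta_I\to X_I$. If $\nu$ has support $I$, the product $\prod_a[\Delta_a]^{\nu_a}$ of cycle classes lies in the cohomology with supports $\HH^*_{\Delta_I}(M)$, which is a module over $\HH^*(X_I)$. This defines a morphism $\gamma:\mc S(X)\to\HH^*(M)$ of algebras and of mixed Hodge structures. It is compatible with restriction to open subsets of $M$.
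\end{defn}

\begin{lemma}\label{split}
There is an $\mf S_n$-equivariant compactification $X_\varnothing$ of $U_\varnothing$ with the following property. Put $X_I:=\bigcap_{a\in I}\overline{U_{\{a\}}}$, with its reduced structure. Then there are equivariant morphisms of algebras in mixed Hodge structures
\[
C\tw{k+1}\xrightarrow{\ \iota\ }\mc S(X)\longrightarrow\mc S(U)\xrightarrow{\ \varpi\ }C\tw{k+1}
\]
whose composite is the identity.
\end{lemma}

\begin{proof}
Equivariant compactifications are cofinal, and $\colim\HH^*(X_I)=\bar{\HH}^*(U_I)$ by \ref{clean}$(i)$ and \ref{compact}$(i)$. Since $B$ is a finite diagram of finite-dimensional algebras, $s$ lifts to a morphism of symmetric cubes $s_I:B_I\to\HH^*(X_I)$ for a suitable $X_\varnothing$. For $c\in C_I$, put $\iota(c):=s_I(c)e_I$. If $c'\in C_{I'}$, then $\iota(c)\iota(c')=s_{I\cup I'}(cc')e_Ie_{I'}$, and this is $\iota(cc')$ because $cc'=0$ when $I$ meets $I'$.

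For $y\in\HH^*(U_I)$, let $\bar y\in B_{[n]}$ be its restriction to $U_{[n]}$. Define $\varpi(ye_I)$ to be the component of $r(\bar y)$ in $C_I$, and put $\varpi(ye^\nu):=0$ if some $\nu_a\geq2$. If $I$ meets $I'$, then $\varpi(ye_I\cdot y'e_{I'})$ and $\varpi(ye_I)\varpi(y'e_{I'})$ both vanish. Otherwise, \ref{rect}$(ii)$ and \ref{cube} give $r(\bar y\bar y')=r(\bar y)r(\bar y')$, with $r(\bar y)\in C_{\leq I}$ and $r(\bar y')\in C_{\leq I'}$. The component of this product in $C_{I\cup I'}$ is the product of the components in $C_I$ and $C_{I'}$. Thus $\varpi$ is multiplicative. The composite is the identity by \ref{cube}$(i)$. The factor $e_I$ accounts for the passage from $\tw{k}$ to $\tw{k+1}$.
\end{proof}

\begin{prop}\label{rees}
For each $d\geq0$, there is a smooth rational quasi-projective variety $M$ with a free action of $\mf S_n$, effective divisors $\Delta_1,\dots,\Delta_n$ permuted accordingly, and an equivariant morphism $M\to U_\varnothing$ carrying $\Delta_a$ into $U_{\{a\}}$, such that $\gamma:\mc S(U)\to\HH^*(M)$ is bijective in degrees at most $d$.
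\end{prop}

\begin{proof}
Let $\mf D$ be the spectrum of the $\mc O(U_\varnothing)$-subalgebra of $\mc O(U_\varnothing)[z_1^{\pm1},\dots,z_n^{\pm1}]$ generated by the $z_a$ and the elements $f/z_I$, where $z_I:=\prod_{a\in I}z_a$ and $f$ vanishes on $\bigcup_{a\in I}U_{\{a\}}$. The groups $\mf S_n$ and $\mb T:=\mb G_{\mr m}^n$ act on it. It contains $U_\varnothing\times\mb T$ as a dense open subset, so it is rational. The divisor $\mf D_a:=\{z_a=0\}$ maps into $U_{\{a\}}$. Put $\mf D_I:=\bigcap_{a\in I}\mf D_a$.

Near a point of $U_\varnothing$, the coordinates of \ref{clean}$(ii)$ define an \'etale map to affine space, and the $U_J$ are the preimages of coordinate subspaces. Over such a neighborhood, $\mc O(\mf D)$ is generated by the $z_a$, the $z_a^{-1}$ for $a\notin J_0$, and the functions $y'=y/z_{J_0-J}$ for $y\in y_J$. The functions $y'$ and $z_a$ are \'etale coordinates on $\mf D$. Hence $\mf D$ is smooth and the $\mf D_a$ are smooth divisors with normal crossings. Let $\mf D_I^\circ$ be the locus where exactly the $z_a$ with $a\in I$ vanish. Locally it is the product of $U_I\times\mb G_{\mr m}^{[n]-I}$ with the affine space whose coordinates are the $y'$ for $J\not\supseteq I$. Therefore
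\begin{equation}\label{stratum}
\HH^*_{\mb T}(\mf D_I^\circ)=\HH^*(U_I)[e_a\mid a\in I],\qquad e_a=[\mf D_a].
\end{equation}

Let $\mf D^j:=\bigcup_{|I|=j}\mf D_I$, and let $\mc S^j\subseteq\mc S(U)$ be the sum of the terms with $|\operatorname{supp}\nu|\geq j$. As in \ref{face}, $\mc S^j$ maps to the $\mb T$-equivariant cohomology of $\mf D$ with supports in $\mf D^j$. Consider the localization sequence
\[
\cdots\to\HH^i_{\mb T,\mf D^{j+1}}(\mf D)\to\HH^i_{\mb T,\mf D^j}(\mf D)\to\bigoplus_{|I|=j}\HH^{i-2j}_{\mb T}(\mf D^\circ_I)\to\cdots.
\]
By \eqref{stratum}, $\mc S^j/\mc S^{j+1}$ maps isomorphically to the third term, so the connecting maps vanish. Descending induction on $j$ gives $\mc S(U)\simeq\HH^*_{\mb T}(\mf D)$.

The quotient $(\mf D\times(\mb A^{N+1}-0)^n)/\mb T$ is a Zariski locally trivial bundle over $(\mb P^N)^n$ with fiber $\mf D$. Its cohomology agrees with $\HH^*_{\mb T}(\mf D)$ in degrees at most $2N$. Let $M$ be the open subset lying over the $n$-tuples of distinct points, with the divisors induced by the $\mf D_a$. The action of $\mf S_n$ on $M$ is free, and the complement of $M$ has codimension at least $N$. It suffices to take $2N-2\geq d$.
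\end{proof}

\begin{thm}\label{main}
There is a simply connected, unirational, smooth projective variety $Y$ over $\Qb$ such that $A\tw{k+1}$ is a retract of $\HH^*(Y)$ as a graded algebra in Hodge structures.
\end{thm}

\begin{proof}
Take $X$ from \ref{split}, and take $M$ from \ref{rees} with $d$ at least the top degree of $C\tw{k+1}$. By equivariant resolution of singularities, $M$ has a smooth projective $\mf S_n$-equivariant compactification $\overline M$ to which the morphism $M\to X_\varnothing$ extends. The intersection of the closures of the $\Delta_a$, $a\in I$, maps into $X_I$. Definition \ref{face} therefore gives an equivariant morphism $\gamma:\mc S(X)\to\HH^*(\overline M)$, compatible with $\gamma:\mc S(U)\to\HH^*(M)$.

Let $Y\to\overline M/\mf S_n$ be a projective resolution of singularities which is an isomorphism over the smooth open subset $M/\mf S_n$. Since $M$ is rational, $Y$ is unirational, hence simply connected (\cite{Serre}). Consider the morphisms
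\begin{gather*}
A\tw{k+1}=C\tw{k+1}^{\mf S_n}\xrightarrow{\ \gamma\iota\ }\HH^*(\overline M)^{\mf S_n}=\HH^*(\overline M/\mf S_n)\longrightarrow\HH^*(Y),\\
\HH^*(Y)\longrightarrow\HH^*(M/\mf S_n)=\HH^*(M)^{\mf S_n}\xrightarrow{\ \varpi\gamma^{-1}\ }C\tw{k+1}^{\mf S_n}=A\tw{k+1},
\end{gather*}
where $\varpi\gamma^{-1}$ is defined to be zero in degrees greater than $d$. They respect products and Hodge structures, and their composite is the identity by \ref{split}.
\end{proof}

\begin{cor}\label{converse}
\leavevmode
\begin{enumerate}
\item Each graded algebra, with its degrees multiplied by a suitable odd integer $2k+1\geq3$, is a retract of the rational cohomology ring of a simply connected smooth projective variety.
\item For each connected formal finite complex $K$, there is $k\geq1$ such that $K\tw{k}$ is a homotopy retract of the rationalization of a simply connected smooth projective variety.
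\end{enumerate}
\end{cor}

\begin{proof}
A graded algebra $R$ is a retract of the algebra underlying the $H$-algebra $\bigoplus_jR^j\otimes\Sym^jH$. Indeed, a vector of $H$ and a linear form taking the value $1$ on it provide the two maps. Thus $(i)$ follows from \ref{main}. Apply $(i)$ to $\HH^*(K)$. The resulting variety $Y$ is simply connected and formal (\cite{DGMS,Sullivan}), so its rationalization is the Sullivan realization of $\HH^*(Y)$ with zero differential. The realization of the retraction in $(i)$ gives $(ii)$.
\end{proof}

\begin{rmk}\label{twistneeded}
Formality cannot be dispensed with, since a retract of a formal space is formal (\cite[\S2.7]{FOT}). Nor can the twist in \ref{main}. The square-zero algebra $\Q\oplus\Q(-1)^{\oplus2}$, generated in degree $2$, is not a Hodge subalgebra of the cohomology of any connected smooth projective variety. Indeed, such a variety would have dimension at least $2$, and by the Hodge index theorem its real $(1,1)$-classes contain no totally isotropic plane.
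\end{rmk}

\end{document}
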